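# The exact spanning ratio of constrained Θ-graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the worst-case spanning ratio of the constrained $\theta_m$-graph for every $m\ge 6$. It was previously known only for $m\equiv 2\pmod 4$. For $m\equiv3\pmod 4$ the exact value is below the best previous upper bound, even the one for ordinary Θ-graphs. For example, the bound for $\theta_7$ drops from $3.514$ to $2.077$. We also prove that the constrained $\theta_4$-graph is not a spanner, although the ordinary $\theta_4$-graph is.

## 1. Introduction

We use the model of Bose and van Renssen [1]. Let $P$ be a finite set of points in the plane, called vertices. Let $S$ be a set of non-crossing segments with endpoints in $P$, called constraints. Constraints may share endpoints. Two vertices *see* each other if the segment between them crosses no constraint.

Put $\theta=2\pi/m$. The plane around each vertex $x$ is divided into $m$ cones of aperture $\theta$, one of which is bisected by the upward vertical. The constraints incident to $x$ cut the cones into subcones. The other endpoint of such a constraint belongs to both adjacent subcones. In each subcone, $x$ *chooses* the visible vertex whose projection on the bisector of the cone is closest to $x$. The chosen pairs are the undirected edges of the *constrained $\theta_m$-graph*. The case $S=\emptyset$ is the ordinary $\theta_m$-graph.

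As in [1], we assume general position: no three vertices are collinear, and no line through two vertices is parallel to a cone boundary or perpendicular to a bisector.

Let $\delta$ be the shortest-path distance with Euclidean edge lengths. The worst-case spanning ratio $\sigma_m$ is the supremum of $\delta(u,w)/|uw|$ over all instances and all pairs $u,w$ that see each other.

### Previous results

Bose and van Renssen [1], extending [2] and [3], proved that $\sigma_m=1+2\sin(\theta/2)$ for $m\equiv2\pmod4$, $m\ge6$. For the other $m\ge7$ they proved

$$
\sigma_m\le 1+\frac{2\sin(\theta/2)}{\cos(\theta/2)-\sin(\theta/2)}=\tan\Big(\frac\pi4+\frac\theta2\Big)\qquad(4\mid m),\tag{1}
$$

$$
\sigma_m\le\frac{\cos(\theta/4)}{\cos(\theta/2)-\sin(3\theta/4)}\qquad(m\text{ odd}).\tag{2}
$$

To our knowledge these are still the best upper bounds, with or without constraints. The best lower bounds are the unconstrained ones of [2]. A 2026 paper [4] records that tight bounds for undirected Θ-graphs are known only for $m\equiv2\pmod4$.

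Bose and van Renssen asked for the exact ratios of the other three families. They also asked whether the constrained $\theta_4$- and $\theta_5$-graphs are spanners. Without constraints, the ratio of $\theta_4$ lies between $7$ [6] and $17$ [5].

### New results

**Theorem 1.**

1. If $m\equiv3\pmod4$ and $m\ge7$, then $\sigma_m=\tan(\pi/4+3\theta/8)$.
2. If $m\equiv0\pmod4$ and $m\ge8$, then $\sigma_m=\tan(\pi/4+\theta/2)$.
3. If $m\equiv1\pmod4$ and $m\ge9$, then $\sigma_m=\dfrac{\cos(\theta/4)}{\cos(\theta/2)-\sin(3\theta/4)}$.
4. $\sigma_4=\infty$.

All four lower bounds and the upper bound in part 1 are new. The upper bounds in parts 2 and 3 are (1) and (2).

| $m$ | previous lower bound | previous upper bound | $\sigma_m$ |
|---|---|---|---|
| 4 | 7 | none | $\infty$ |
| 7 | 2.016 | 3.514 | 2.077 |
| 8 | 2.172 | 2.414 | 2.414 |
| 9 | 1.859 | 2.240 | 2.240 |
| 11 | 1.544 | 1.819 | 1.556 |

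Taking $S=\emptyset$, part 1 also improves the upper bound for every ordinary $\theta_{4k+3}$-graph with $k\ge1$. Our bound and the lower bound of [2] both equal $1+\frac34\theta+\frac9{32}\theta^2+O(\theta^3)$. The unconstrained gap therefore shrinks from order $\theta^2$ to $O(\theta^3)$. The case $m=5$ and the exact unconstrained ratios remain open.

Our upper bound refines the induction along convex chains used in [1, 3]. Our lower bounds start from the idea, used in [2, 7], of repeatedly placing vertices near corners of canonical triangles. The new ingredients are a way to make the exterior of a polygon useless to short paths, and a recursion that lines the sides of a polygon with many small copies of the preceding one.

## 2. Preliminaries

Throughout, $\psi=\theta/4=\pi/(2m)$. We write $[\beta_1,\beta_2]$ for the cone of directions with polar angle between $\beta_1$ and $\beta_2$. The cone boundaries have polar angles $(m+2+4j)\psi$, $j\in\mathbb Z$. The graph is invariant under translations, positive scalings, rotations by multiples of $\theta$, and reflections in vertical lines.

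The *canonical triangle* $T_{xy}$ is the part of the cone of $x$ containing $y$ that is cut off by the line through $y$ perpendicular to the bisector. Its side on that line is the *far side*, and the ends of the far side are its *corners*. Let $\alpha(x,y)$ be the angle between $xy$ and the bisector. For odd $m$,
$$\alpha(x,y)+\alpha(y,x)=2\psi.\tag{3}$$

**Lemma 2** ([3]; Lemma 1 of [1]). *Suppose that $u$ sees $v$ and $w$, and that no constraint incident to $u$ enters the triangle $uvw$. Then the triangle contains a convex chain of visibility edges from $v$ to $w$ such that the polygon bounded by $uv$, $uw$ and the chain has no vertex or constraint in its interior.*

The chain is either the edge $vw$ or bulges towards $u$.

**Lemma 3.** *Suppose that $x$ chooses $y$ and that $xy$ is not a constraint. Let $o$ be an interior point of the segment $xy$. Let $o'$ be a point of $T_{xy}$, not on the far side, such that $oo'$ crosses no constraint. Then the triangle $xoo'$ contains no vertex other than $x$, and $xo'$ crosses no constraint.*

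*Proof.* Suppose the triangle contains another vertex, and take such a vertex $z$ minimizing $\angle oxz$. No constraint crosses $xo$ or $oo'$. So a constraint crossing $xz$, or leaving $x$ strictly between $xo$ and $xz$, would end in the triangle at a smaller angle. Hence $z$ is visible from $x$ and lies in the same subcone as $y$. It is also closer than $y$, a contradiction. Finally, a constraint crossing $xo'$ would have to end in the triangle. ∎

## 3. The upper bound for $m\equiv3\pmod 4$

Let $m\equiv 3\pmod 4$ and $m\ge7$. Put
$$\omega=\frac\pi4+\frac{3\psi}2,\qquad G(\gamma)=\frac{\cos(\gamma-\omega)}{\cos\omega}.$$
Then $G(0)=1$, $G$ increases on $[0,\omega]\supset[0,3\psi]$, and
$$G(\gamma)=G(\pi/2+3\psi-\gamma).\tag{4}$$
In particular, $G(3\psi)=G(\pi/2)=\tan\omega$, and $G\ge\tan\omega$ on $[3\psi,\pi/2]$.

**Proposition 4.** *Let $u$ see $w$, and let $a,b$ be the corners of $T_{uw}$ in either order.*

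- **(A)** *If $\alpha=\alpha(u,w)\le\psi$, then $\delta(u,w)\le G(2\psi+\alpha)\,|uw|$.*
- **(B)** *If $\gamma=\angle auw\le2\psi$ and the triangle $uwb$ contains no vertex other than $u,w$, then $\delta(u,w)\le G(\gamma)\,|uw|$.*
- **(C)** *In all cases, $\delta(u,w)\le\tan\omega\cdot|uw|$.*

*Proof.* We use induction on $|uw|$. By (3), statement (C) follows from (A) applied to $(u,w)$ or to $(w,u)$. Statements (A) and (B) are clear if $uw$ is an edge.

Otherwise, let $v$ be the vertex chosen by $u$ in a subcone containing $w$. Name the corners so that $v$ lies in the triangle $uaw$. In (B) this agrees with the given names. By symmetry, assume that the cone points upwards and that $a$ is its left corner. In both (A) and (B) we have $\gamma:=\angle auw\le3\psi$.

For a vector $z$, let $\gamma(z)$ be the clockwise angle from $a-u$ to $z$. The function
$$\ell(z)=|z|\,G(\gamma(z))$$
is linear. It satisfies $\ell(w-u)=G(\gamma)|uw|$ and $\ell(v-u)\ge|uv|$.

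Take the chain from $v$ to $w$ given by Lemma 2, and let $E$ be the empty polygon. Every chain vertex is visible from $u$ in the same subcone, so $v$ is the lowest one. For a chain edge from $x$ to $y$, write $\gamma'=\gamma(y-x)$, and let $\beta=\pi/2+2\psi-\gamma'$ be its polar angle. By convexity, $\gamma'$ decreases along the chain, $\gamma'\ge\gamma$, and $\beta>0$.

The edge $xy$ lies in the triangle $uaw$, and its direction is between those of $w-a$ and $w-u$. A longest segment of that direction in the triangle joins $w$ to a point of $ua$. Since $|aw|=|uw|\sin\gamma/\cos2\psi<|uw|$, we get $|xy|<|uw|$. So induction applies to $x,y$.

We claim that whenever $\gamma'\ge2\psi$,
$$\delta(x,y)\le G(\gamma')|xy|=\ell(y-x).\tag{5}$$

*Case 1: $0<\beta<\psi$.* Here $y$ lies in the cone $[-3\psi,\psi]$ of $x$. Let $c$ be the lower corner of $T_{xy}$. The ray $xc$ has polar angle $-3\psi$, while $xu$ has polar angle at most $-\pi/2+2\psi<-3\psi$. The ray $yc$ has polar angle $-\pi/2-\psi$, while $yu$ has polar angle at least $-\pi/2-\psi$, because $\gamma\le3\psi$. So the triangle $xyc$ lies in the triangle $xyu\subseteq E$ and contains no other vertex. By (B) and (4),
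$$\delta(x,y)/|xy|\le G(\psi-\beta)\le G(\psi+\beta)=G(\gamma').$$

*Case 2: $\psi<\beta\le2\psi$.* Here $\alpha(y,x)=\beta-\psi\le\psi$. Statement (A) for $(y,x)$ gives the factor $G(\psi+\beta)=G(\gamma')$.

*Case 3: $3\psi\le\gamma'\le\pi/2$.* Statement (C) gives the factor $\tan\omega\le G(\gamma')$.

*Case 4: $2\psi\le\gamma'<3\psi$.* Here $\alpha(x,y)=\gamma'-2\psi$, and (A) gives the factor $G(\gamma')$.

This proves the claim.

To prove (B), consider a chain edge with $\gamma'<2\psi$. The part of $T_{xy}$ to the right of $xy$ lies in $T_{uw}$ and to the right of the chain. It is therefore covered by $E$ and the triangle $uwb$, and contains no other vertex. By induction, (B) gives (5) for this edge too. Summing (5) over the chain and adding $|uv|\le\ell(v-u)$ proves (B).

To prove (A), first suppose that $\gamma=2\psi+\alpha$. Then (5) holds for all chain edges, and we sum as before.

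Otherwise $\gamma=2\psi-\alpha$. Let $\ell^*$ be $\ell$ composed with reflection in the vertical axis. The edges with $\gamma'<2\psi$ form a final part of the chain, starting at a vertex $z$, where $z=w$ if there are none. For each of them, $\alpha(x,y)=2\psi-\gamma'\le\psi$, so (A) gives $\delta(x,y)\le\ell^*(y-x)$. Since $z$ is not to the right of $u$, we have $\delta(u,z)\le\ell(z-u)\le\ell^*(z-u)$. Adding these bounds gives
$$\delta(u,w)\le\ell^*(w-u)=G(2\psi+\alpha)|uw|.\qquad∎$$

Statement (C) is the upper bound in Theorem 1(1).

## 4. Tools for the lower bounds

From now on, $m\not\equiv2\pmod4$.

### 4.1 Polygons and pockets

We regard a simple polygon $Q$ as an instance whose constraints are its sides, which we call *solid*.

A *pocket* is a simple polygon in which one side $pq$, the *mouth*, is not solid, and all other vertices lie strictly on one side of the line $pq$. A single solid segment $pq$ is the *trivial pocket*. A pocket is *upright* if its mouth is horizontal and it lies above the mouth.

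A horizontal mouth is the only violation of general position that we allow. If it causes a tie between $p$ and $q$, both count as chosen.

Each polygon or pocket $Q$ will carry a *model*. This is a graph $H$ on its vertices, with Euclidean edge lengths, that contains all solid sides and all edges of the constrained graph of $Q$ that lie in $Q$. It may contain other edges as well. The *ratio* of a pocket $D$ with model $H$ is
$$f(D)=d_H(p,q)/|pq|.$$
The trivial pocket has ratio $1$.

If a chord of $Q$ is not chosen by one of its endpoints, then that endpoint sees, within $Q$, a strictly closer vertex in the same subcone. This has two consequences.

- A model remains a model after a sufficiently small perturbation of the vertices.
- Suppose we add vertices and constraints outside $Q$, touching $Q$ only at its vertices. Then every edge of the new constrained graph that lies in $Q$ still belongs to $H$.

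**Lemma 5 (sealing).** *If vertices $u,w$ see each other inside a simple polygon $Q$ with model $H$, then $\sigma_m\ge d_H(u,w)/|uw|$. Also, $\sigma_m\ge f(D)$ for every pocket $D$.*

*Proof.* Fix $M>d_H(u,w)$ and a disc containing the $M$-neighbourhood of $Q$. From the vertices of $Q$, draw pairwise disjoint smooth arcs through the exterior of $Q$. Each arc starts with a straight piece and ends by leaving the disc radially.

We replace the arc at each vertex $v$ by a *bundle* of $N$ polygonal paths. First thicken it to a thin smooth family of arcs $t\mapsto\Phi(t,\eta)$, with $t\in[0,T]$ and $\eta\in[0,1]$. These arcs start at $v$, are otherwise disjoint, and are straight for $t\le2$. We take $\Phi$ to be a smooth embedding on $[1,T]\times[0,1]$, so that it is bi-Lipschitz there.

Put $\lambda=N^{-2/3}$. For $j=1,\dots,N$, the $j$-th path starts at $v$ and joins in order the points
$$\Phi(t,j/N),\qquad t\in[1,T]\cap(2\mathbb Z+j)\lambda .$$
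It coincides with its arc near $v$, and elsewhere deviates from it by $O(\lambda^2)=o(1/N)$. For large $N$, the paths are therefore simple and disjoint except at $v$.

The parameters on consecutive paths are staggered. So, apart from $v$, vertices on consecutive paths are at distance $\Omega(\lambda)$. Since $N\lambda\to\infty$, we can make this distance at least $M/(N-1)$. Add all these paths as constraints, and perturb the new vertices into general position.

The paths cut the part of the disc outside $Q$ into cyclically ordered regions. An edge in this part joins vertices on the same path or on cyclically consecutive paths.

Consider a route from $u$ to $w$ of length less than $M$. It stays in the disc. Suppose it makes an excursion outside $Q$ between successive visits $v,v'$ to vertices of $Q$. If $v$ and $v'$ are distinct and not adjacent on $Q$, the excursion must step across all $N$ paths of a third bundle without using its base vertex. This costs at least $M$, which is impossible. So every excursion can be deleted or replaced by a side of $Q$, without increasing the length. The result is a route in $H$. Hence $\delta(u,w)\ge d_H(u,w)$.

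For a nontrivial pocket, perturb it into general position and close it with two solid sides $pz,qz$, where $z$ lies very far beyond the mouth. Routes through $z$ are too long to matter, so the first statement applies. ∎

### 4.2 Lining a frame

A *frame* is a convex quadrilateral with two opposite sides called *left* and *right*. The outward normal $n$ of each of these two sides must be a cone bisector. Each of the two sides has a designated *near end*. We say that $z$ *precedes* $y$ in direction $n$ if $\langle z,n\rangle<\langle y,n\rangle$.

Given an upright pocket $D$ and $\varepsilon>0$, we *line* the left and right sides in three steps.

**Step 1: tilt.** Move the corners by less than $\varepsilon$, so that on each side the near end precedes the other end in direction $n$.

A *copy* of $D$ is obtained as follows. Rotate $D$ by a multiple of $\theta$ so that the upward direction becomes $n$. Then apply the small rotation that aligns its mouth with the tilted side. Finally, scale and translate it so that its mouth lies on that side. The copy lies outside the frame.

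Choose the tilt so small that the model of $D$ is a model of each copy, and that the first vertex of a copy in direction $n$ is an end of its mouth.

**Step 2: fill.** Place finitely many disjoint copies, each of perimeter less than $\varepsilon$, whose mouths cover all but length $\varepsilon$ of the side. Keep them inside the isosceles triangle with base angles $\varepsilon$ over the segment being filled. Make the remaining gaps solid, and regard them as trivial pockets.

This is possible because a copy meets the line of the side only in its mouth. Every compact interval interior to the uncovered part therefore has a free neighbourhood. Equally spaced tiny copies cover a fixed fraction of that interval, depending only on $D$. Finitely many rounds suffice.

In Section 6.2, we first place one prescribed *large copy* on each side and then fill only the rest of the side.

**Step 3: bend.** The endpoints of the mouths on a side form its *front*. Perturb them so that the front is a strictly convex chain bulging into the frame. Then make a still smaller perturbation into general position. Take both perturbations small enough to preserve the models and all earlier strict inequalities, and to change distances by factors within $1\pm\varepsilon$.

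The two remaining sides of the frame are solid, unless one is declared to be the mouth of a new pocket. A mouth is kept fixed throughout.

Each construction below uses a fixed number of generations, all with the same $\varepsilon$. We write $o(1)$ for errors that tend to $0$ with $\varepsilon$, uniformly over the vertices, when $m$ and the number of generations are fixed.

Every vertex of the new polygon belongs to its left or its right side. Every front edge is an edge of the convex hull of the vertices of its side. Hence a segment inside the polygon that joins two vertices of the same side lies in a single copy or gap.

We can therefore take as the new model the union of:

- the models of the copies, and the gaps;
- the *crossing edges*, meaning the solid sides and the chosen edges inside the polygon that join a left vertex to a right vertex.

Every crossing edge meets both fronts. The construction has three further properties.

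**(P1)** Let $f\ge1$ be a constant with $f(D)\ge f-o(1)$. If $x,y$ lie in a stretch filled with small copies, then their distance without crossing edges is at least $f|xy|-o(1)$. If $f(D)=f+o(1)$, this distance equals $f|xy|+o(1)$.

This holds because the copies and gaps are joined in series.

**(P2)** If $x$ chooses $y$ and $xy$ is a non-solid crossing edge, then no front vertex lies in the interior of $T_{xy}$.

To see this, let $o$ be the point of $xy$ midway between the fronts. Since the bend is slight, $o$ sees every front vertex, and Lemma 3 applies.

**(P3)** The near end of a side precedes all other vertices of that side in direction $n$. If the side has only small copies, then every other vertex is preceded by a front vertex within distance $O(\varepsilon)$.

This follows from Steps 1 and 2.

## 5. Lower bounds when $4\mid m$

Put $\tau=\tan2\psi$. Both horizontal directions are bisectors, and the horizontal cones consist of the directions with slope between $-\tau$ and $\tau$. Define
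$$f_0=1,\qquad f_{j+1}=\sec2\psi+\tau f_j .$$
For $m=4$ this gives $f_j=1+j\sqrt2$. For $m\ge8$, the sequence increases to $f_\infty=1/(\cos2\psi-\sin2\psi)<2$.

**Lemma 6.** *For each $j$ there is an upright pocket $D_j$ with $f(D_j)\ge f_j-o(1)$.*

*Proof.* Let $D_0$ be trivial. To build $D_{j+1}$, take the frame $[0,1]\times[0,f_{j+1}+1]$. Its bottom side $pq$ is the mouth, and its top corners are the near ends. Line it with $D_j$.

Consider a path from $p$ to $q$ of length at most $f_{j+1}$. It stays away from the top, and it uses a bounded, odd number of crossing edges. Let $xy$ be one of these, chosen by $x$, and let $\Delta$ be the absolute difference between the heights of its ends.

We have $\Delta\ge\tau-o(1)$. Otherwise $y$ lies well inside a horizontal cone of $x$, and the nearby front vertex given by (P3) contradicts (P2). In particular, $|xy|\ge\sec2\psi-o(1)$.

Suppose $m\ge8$. Three crossing edges would be too long, so there is exactly one. Let its ends have heights $h_1,h_2$. By (P1), the path has length at least
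$$f_j(h_1+h_2)+\sec2\psi-o(1)\ge f_j\tau+\sec2\psi-o(1).$$

Suppose $m=4$, so that $\tau=1$. Then also $\Delta\le1+o(1)$. Otherwise $y$ lies well inside a vertical cone of $x$, and a front vertex near $y$, slightly closer in height to $x$, contradicts (P2).

So each crossing edge changes the height by $\pm1+o(1)$. Their number is odd, and $p$ and $q$ have equal height. The other parts of the path must therefore change the height by at least $1-o(1)$ in total. By (P1), the path has length at least $f_j+\sqrt2-o(1)$. ∎

For $m=4$, Lemmas 5 and 6 give $\sigma_4\ge1+j\sqrt2$ for every $j$. This proves Theorem 1(4).

For $m\ge8$, take the frame
$$u=(0,0),\quad a=(1,-\tau),\quad w=(1,\tau),\quad b=(0,2\tau).$$
Its left side is $ub$ with near end $b$, and its right side is $aw$ with near end $a$. The sides $ua$ and $bw$ are solid. In Step 1, also arrange that $uw$ has slope less than $\tau$. Every segment between the two fronts then has slope less than $\tau$. Line the frame with $D_j$.

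Let a crossing edge have its left end at height $h_1$ and its right end at height $h_2$. We claim that $h_1-h_2\ge\tau-o(1)$.

Suppose not. Then the edge is not solid, it lies in a horizontal cone, and neither of its ends is a near end. Say that $x$ chooses $y$, and let $z$ be the front vertex near $y$ given by (P3). The slope of $xz$ exceeds $-\tau$. It is also less than $\tau$: if $o$ is the point where $xy$ meets the front on the side of $x$, then $z-x=(z-o)+(o-x)$, and each nonzero summand has slope less than $\tau$. So $z$ lies in the interior of $T_{xy}$, contradicting (P2).

A path from $u$ to $w$ with one crossing edge therefore has length at least
$$f_jh_1+\sec2\psi+f_j(\tau-h_2)-o(1)\ge\sec2\psi+2\tau f_j-o(1).$$
A path with three or more crossing edges has length at least $3-o(1)$, which is larger. Since $|uw|=\sec2\psi+o(1)$, Lemma 5 gives $\sigma_m\ge1+2f_j\sin2\psi$. As $j\to\infty$, this tends to the bound (1). This proves Theorem 1(2).

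## 6. Lower bounds for odd $m$

Let $m\ge7$ be odd, so that $\psi\le\pi/14$. Put
$$s=\sin\psi,\qquad A=\frac{\cos\psi}{\cos2\psi},\qquad L=\frac{\sin3\psi}{\cos2\psi},\qquad \rho=L-s=\cos\psi\tan2\psi .$$

Both frames in this section have mouth $p=(0,0)$, $q=(1,0)$. Let $C$ be the cone containing the direction $q-p$. Let $a$ be the upper corner of $T_{pq}$, and let $b$ be the mirror image of $a$ in the perpendicular bisector of $pq$.

The left side is $pb$, the right side is $qa$, the near ends are $b$ and $a$, and $ab$ is solid. In Step 1, we move $a$ into the interior of $T_{pq}$ and move $b$ symmetrically. Every statement about edges chosen by left vertices has a mirror version for right vertices.

**Lemma 7.** *If a left vertex $x$ chooses a crossing edge $xy$ in its cone $C$, then $y=a$.*

*Proof.* This is clear for the solid side $ab$. Otherwise, let $o$ be the point where $xy$ meets the left front. The vector $a-o$ lies in the interior of $C$, and $o-x\in C$. Hence $a-x$ lies in the interior of $C$. If $y\ne a$, then (P3) puts $a$ in the interior of $T_{xy}$, contradicting (P2). ∎

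### 6.1 Narrow pockets

Let $m\equiv3\pmod4$. Then $C=[-3\psi,\psi]$, $a=A(\cos\psi,\sin\psi)$, and $|qa|=s/\cos2\psi$. The two sides lean outwards by $\psi$. We call the resulting pockets *narrow*.

Start from the trivial pocket, and repeatedly line this frame with the previous pocket. Define
$$g_0=1,\qquad g_{j+1}=A+\frac{s}{\cos2\psi}\,g_j .$$
This sequence increases to $g=\cos\psi/(\cos2\psi-s)<2$.

The $j$-th pocket has ratio at least $g_j-o(1)$, by induction on $j$. Indeed, all directions from the left front to the right front lie in $(-\psi,\psi)$. By Lemma 7 and its mirror version, every crossing edge is incident to $a$ or $b$. A path from $p$ to $q$ with one crossing edge thus has length at least $|pa|+g_j|qa|-o(1)=g_{j+1}-o(1)$. A path with three or more has length at least $3-o(1)$.

### 6.2 Wide pockets

We now use coordinates in which $C=[-\psi,3\psi]$, so that the next cone clockwise is $C^-=[-5\psi,-\psi]$. For $m\equiv1\pmod4$, these are the standard coordinates. For $m\equiv3\pmod4$, we obtain them by reversing the vertical axis. In that case the new pocket is not upright, and we use it only as the last generation.

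Before tilting,
$$a=q+L(-s,\cos\psi),\qquad b=L(s,\cos\psi),\qquad |pa|=A.$$
The two sides lean inwards by $\psi$. Mark the points
$$r=q+s(-s,\cos\psi),\qquad r'=s(s,\cos\psi)$$
on the right and left sides. The segment $pr$ has polar angle $\psi$ and is perpendicular to $qa$. In Step 1, move $r$ slightly towards $q$ so that this polar angle becomes less than $\psi$, and move $r'$ symmetrically.

Place large copies of $D$ with mouths $ra$ and $r'b$, each of length $\rho+o(1)$. Fill $qr$ and $pr'$ with small copies of $D$. We call the result the *wide pocket* $W(D)$. We use it in two situations:

- $m\equiv3\pmod4$, and $D$ is narrow.
- $m\equiv1\pmod4$, $m\ge9$, and $D=D_j$, where $D_0$ is trivial and $D_{j+1}=W(D_j)$.

**The construction does not overlap itself.** Suppose that $D$, normalized to have mouth $pq$, lies in the box $[-0.4,1.4]\times[0,1]$. This holds for trivial and narrow pockets. Up to $o(1)$, the right large copy then lies in
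$$\{\,q+t(-s,\cos\psi)+k(\cos\psi,s):\ s-0.4\rho\le t\le L+0.4\rho,\ 0\le k\le\rho\,\}.$$
We have $s/\rho=1-1/(2\cos^2\psi)>0.47$, so this set is strictly above the line $pq$. Its abscissae are at least $1-(L+0.4\rho)s>0.8$, so it is disjoint from its mirror image. Hence $W(D)$ is a pocket.

For $m\ge9$ we have $\rho<0.36$, $L<0.54$ and $s<0.18$. So $W(D)$ again lies in the box, and the recursion can continue.

We next locate the vertices from which a certain cone can pass through the mouth. In a normalized pocket, call a vertex $x\notin\{p,q\}$ *exposed* if two rays from $x$ reach the mouth without crossing a solid side: one pointing straight down, and one pointing at angle $4\psi$ to the left of straight down. Both directions may have an error of $o(1)$.

**Lemma 8.** *Trivial and narrow pockets have no exposed vertices. In a wide pocket $D_j$, every exposed vertex is within $o(1)$ of the segment $qr$ or of the horizontal segment $U$ from $a$ to $a+(\rho s,0)$.*

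*Proof.* In a narrow pocket, the vertices lie in wedges of angle $o(1)$ at $p$ and $q$ around sides that lean outwards by $\psi$. So the first ray misses the mouth.

In a wide pocket, follow the first ray backwards, from the mouth up to $x$. Suppose that it meets the right front. If it does so on $qr$, then $x$ is within $o(1)$ of $qr$. If it ends at $a$, then $x\in U$.

Otherwise it enters the large copy on $ra$. It makes an angle $\psi+o(1)$ with that mouth and heads towards the end $a$. In a normalized wide frame, a ray from a point of $pq$ with polar angle $\psi$ leaves through $qr$, because $pr$ has polar angle $\psi$. The corresponding stretch of the large copy is exactly $U$. So our segment leaves the frame of the large copy within $o(1)$ of $U$.

If it ends there or enters a small copy, we are done. The only other possibility is that it enters a large copy of the next generation down. It then does so within $o(1)$ of an end of that copy's mouth, and perpendicularly to the mouth up to $o(1)$. The sides of that copy lean inwards by $\psi$. Hence, within a further distance $o(1)$, the segment ends or enters a small copy. Again $x$ is within $o(1)$ of $U$.

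If the segment meets the left front instead, then by symmetry $x$ lies in the thin wedge at $p$ around $pr'$, or within $o(1)$ of the mirror image of $U$. From these positions, the direction to $p$ is at most $\psi+o(1)$ to the left of straight down. So the second ray misses the mouth. ∎

For $m\equiv1\pmod4$, now define
$$f_0=1,\qquad f_{j+1}=A+Lf_j .$$
This sequence increases to
$$c=\frac{A}{1-L}=\frac{\cos\psi}{\cos2\psi-\sin3\psi}<2.24 .$$

**Lemma 9.**

- **(i)** *If $m\equiv1\pmod4$ and $m\ge9$, then $f(D_j)=f_j+o(1)$ for every $j$.*
- **(ii)** *If $m\equiv3\pmod4$ and $D$ is the $j$-th narrow pocket, then $f(W(D))\ge A+Lg_j-o(1)$.*

*Proof.* We treat both parts together, proving (i) by induction on $j$. In (i), let $D=D_j$ and $f=f_j$. In (ii), let $f=g_j$. In both cases $f\ge1$ and $A+Lf<2.24$.

By Lemma 7, $p$ chooses $a$ in $W(D)$. In (i), the path that takes $pa$ and then follows the right side has length $A+Lf+o(1)$. It remains to show, in both parts, that every path from $p$ to $q$ has length at least $A+Lf-o(1)$.

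Suppose the path has at least three crossing edges. Reaching the right side costs at least $\cos\psi-o(1)$. Crossing back costs at least $|ab|-o(1)$. Reaching $q$ from the left side costs at least $\cos\psi-o(1)$. This suffices, because
$$2\cos\psi+|ab|=2\cos\psi+1-2Ls>2.6 .$$

So suppose there is exactly one crossing edge $xy$, with $x$ on the left. If $y=a$ or $x=b$, the path has length at least $A+Lf-o(1)$. Otherwise, by symmetry, assume that $x$ chooses $y$.

All directions from the left front to the right front lie in $(-3\psi,3\psi)$. By Lemma 7, $xy$ therefore lies in the cone $C^-$ of $x$. All directions from the stretch $pr'$ to the right front lie in $C$. Hence $x$ is a vertex of the left large copy other than $r'$ and $b$.

**The position of $x$.** Let $e=(\cos3\psi,-\sin3\psi)$ be the bisector of $C^-$. In the untilted frame,
$$q-b=Ae,\qquad\langle q-r,e\rangle=s\sin4\psi .\tag{6}$$
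The functional $\langle\cdot,e\rangle$ is negative on $r'b$, and is at least $A\cos6\psi>0$ on $qa$. So the whole mouth $r'b$ precedes $y$ in direction $e$.

Apply Lemma 3, with $o$ the point where $xy$ crosses this mouth and $o'$ ranging along the mouth inside the cone. It shows that neither $r'$ nor $b$ lies in the cone $C^-$ of $x$. It also shows that both boundary rays of this cone reach the mouth without crossing a constraint.

The ray with polar angle $-\psi$ is perpendicular to the mouth, up to $o(1)$. The other ray is turned from it by $4\psi$ towards $r'$. Thus $x$ is exposed in the large copy, with $r'$ and $b$ playing the roles of $p$ and $q$.

By Lemma 8, this is impossible if $D$ is narrow or trivial. This proves (ii) and the first step of (i). From now on, $m\ge9$ and $D=D_j$ with $j\ge1$.

Let $d$ be the distance from $r'$ to $x$ in the model of the large copy. Lemma 8 leaves two cases.

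- **Case I:** $x=b-(\lambda,0)+o(1)$ with $0\le\lambda\le\rho s$. By (P1) and induction, the distance from $x$ to $b$ in the copy is at most $f_{j-1}\lambda+o(1)\le f\lambda+o(1)$. Hence $d\ge f\rho-f\lambda-o(1)$.
- **Case II:** $x=b-(\rho L,0)+\mu(s,\cos\psi)+o(1)$ with $\mu\ge0$. In a normalized wide pocket, every point of $U$ is at distance at least $A$ from $p$. Hence $d\ge|r'x|\ge\rho A-o(1)$.

**The position of $y$.** Let $t=(s,\cos\psi)$. Since $L>3s$ and $\rho s<0.11$, in both cases
$$\langle x,t\rangle\ge L(1-\rho s)-o(1)>2s>\langle r,t\rangle .$$
So $r-x$ has polar angle less than $-\psi$.

If $xy$ met the right front below $r$, then $r$ would lie in the cone $C^-$ of $x$. By (6), it would also precede $y$ in direction $e$. This contradicts (P2). Hence $y$ belongs to the right large copy.

The path therefore visits $r'$, $x$ and $r$ in this order. By (P1), its length is at least $2fs+d+|xr|-o(1)$. By (6),
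$$|xr|\ge\langle r-x,e\rangle\ge A-s\sin4\psi+\langle b-x,e\rangle-o(1).$$
Since $L=s+\rho$, it suffices to show that
$$X:=d+\langle b-x,e\rangle-s\sin4\psi-f(\rho-s)\ge-o(1).$$

**Case I.** We use $f\ge1$, $\lambda\le s$ and $\sin4\psi\le\cos3\psi$. Up to $o(1)$,
$$X\ge f(s-\lambda)+\lambda\cos3\psi-s\sin4\psi\ge(s-\lambda)(1-\cos3\psi)\ge0 .$$

**Case II.** Here $\langle b-x,e\rangle=\rho L\cos3\psi+\mu\sin2\psi+o(1)$. We use $f\le c$, $s/\rho<\frac12$ and $1-s/\rho=1/(2\cos^2\psi)$. Up to $o(1)$,
$$\frac X\rho\ \ge\ A+\frac12\Big(\frac{\sin6\psi}{\cos2\psi}-\sin4\psi\Big)-\frac{c}{2\cos^2\psi}.$$
For $m=9$, the right side exceeds $1.048+0.139-1.155>0$.

For $m\ge13$, the first term is at least $1$ and the second is nonnegative. The subtracted term increases with $\psi$ and is less than $0.82$ at $m=13$. So the right side is again positive. ∎

### 6.3 Completing the proof of Theorem 1

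For $m\equiv1\pmod4$ with $m\ge9$, Lemmas 5 and 9(i) give $\sigma_m\ge f_j$ for every $j$. Hence $\sigma_m\ge c$, which equals the upper bound (2). This proves part 3.

For $m\equiv3\pmod4$ with $m\ge7$, Lemmas 5 and 9(ii) give $\sigma_m\ge A+Lg$. We have
$$A=g\Big(1-\frac s{\cos2\psi}\Big),\qquad L-\frac s{\cos2\psi}=2s,\qquad g=\frac{\cos\psi}{(1-2s)(1+s)} .$$
Therefore
$$A+Lg=\frac{(1+2s)\cos\psi}{(1-2s)(1+s)}=\frac{1+\sin3\psi}{\cos3\psi}=\tan\Big(\frac\pi4+\frac{3\theta}8\Big).$$
This matches Proposition 4(C) and proves part 1. Parts 2 and 4 were proved in Section 5. ∎
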